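\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\KA}{\mathit{KA}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{On extracting randomness from the outputs of probabilistic algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether randomness can be extracted from a partially random sequence which is itself the output of a probabilistic algorithm. It was known that some sequence of effective dimension $1/2$ computes no sequence of larger dimension (Miller), and that some sequence of dimension $1$ computes no Martin-L\"of random (Greenberg and Miller). We show that probabilistic algorithms can produce such sequences; in fact, every Demuth random computes sequences of both kinds. We determine exactly which dimensions can replace $1/2$: they are the lower limits of computable sequences of rationals. Moreover, every Demuth random computes an $h$-bounded diagonally non-computable function that computes no Martin-L\"of random, for any computable $h\geq 2$ such that $\sum_n 1/h(n)$ is finite and computable. Bienvenu and Patey had obtained such functions for sufficiently fast-growing~$h$. All of these results follow from one fireworks argument.
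\end{abstract}

\section{Introduction}

A sequence may contain a great deal of randomness without being random, and a basic problem of algorithmic randomness is whether a Turing reduction can improve such a sequence. In general it cannot. Miller~\cite{Mil11} built a $\Delta^0_2$ sequence of effective dimension $1/2$ that computes nothing of larger dimension, and Greenberg and Miller~\cite{GM11} built a sequence of dimension~$1$ that computes no Martin-L\"of random. Hudelson~\cite{Hud14} extended these results to general lower bounds on initial segment complexity, with a logarithmic gap between the complexity of the source and the complexity that cannot be extracted. Very recently it was shown that a sequence of dimension~$1$ can even have minimal degree~\cite{Cod26}.

These theorems do not say whether a random process can ever produce such a source. Levin~\cite{Lev84} and V'yugin~\cite{Vyu82} proposed to study Turing degrees up to \emph{negligible} classes, those of which no probabilistic algorithm produces a member with positive probability (see~\cite{HP22} for a survey). The distinction matters here. The non-computable $\Delta^0_2$ sequences form a negligible class, and so do the sequences of minimal degree~\cite{Par77}. Also, by a theorem of Demuth~\cite{Dem88}, a non-computable sequence obtained from a Martin-L\"of random by a \emph{total} reduction always computes a Martin-L\"of random. This leads to the following problem. \emph{Is the failure of extraction a negligible phenomenon, or can a probabilistic algorithm produce a sequence of positive dimension that computes no Martin-L\"of random?} To our knowledge this has remained open, for every positive dimension. The closest result is due to Bienvenu and Patey~\cite{BPa17}. They showed that if $h$ is a sufficiently fast-growing computable function, then every $2$-random computes an $h$-bounded diagonally non-computable (DNC) function that computes no Martin-L\"of random. Their theorem gives no positive lower bound on dimension, and it leaves open how slowly $h$ may grow.

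We show that the failure of extraction is not negligible at any level of complexity short of randomness. Given a computable bound $g$, subject only to a mild regularity condition and to $n-g(n)\to\infty$, every Demuth random computes a sequence whose prefixes have complexity at least $g(n)-O(1)$, and from which no reduction can improve this bound by any computable, non-decreasing, unbounded amount. It follows that whenever a probabilistic algorithm can produce dimension $\alpha$ at all, it can produce a sequence of dimension $\alpha$ that computes nothing of larger dimension. It also follows that the theorem of Bienvenu and Patey holds for bounds as small as $h(n)\approx n\log^2 n$.

Our method is the one by which Bienvenu and Porter~\cite{BP19} proved that every Demuth random computes a $1$-generic. One runs a \emph{fireworks argument}, a technique due to Kautz~\cite{Kau91} and presented in this form by Rumyantsev and Shen~\cite{RS14}, and then covers the oracles on which it fails by finite unions of differences of effectively open sets. From~\cite{BPa17} we take the idea of guessing that a c.e.\ set is small and letting a random path avoid it. Our notion of smallness is related to Miller's optimal covers~\cite{Mil11} and to the effective Frostman lemma of Reimann~\cite{Rei08}. The new ingredient is a way of reweighting a distribution so that a given functional has few possible outputs while no string becomes too likely. It rests on the vertex argument familiar from linear programming and discrepancy theory (see, e.g.,~\cite{BF81}).

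\section{Notation and background}

We refer to~\cite{DH10,Nie09} for the standard facts recalled here. We write $\cs$ for Cantor space, $\mu$ for the uniform measure, $\Lambda$ for the empty string, $\preceq$ for the prefix relation, and $X\uh n$ for the first $n$ bits of $X$. Logarithms are in base~$2$, and $x^+=\max(x,0)$. An \emph{order} is a computable, non-decreasing, unbounded function from $\omega$ to $\omega$.

A Turing functional $\Psi$ is viewed as a computable monotone map $\tau\mapsto\Psi^\tau$ on strings, so that $\Psi^X=\bigcup_n\Psi^{X\uh n}$ is a finite or infinite sequence. A class $\mathcal{C}$ is \emph{negligible} if $\mu\{X : \Psi^X\in\mathcal{C}\}=0$ for every $\Psi$. Equivalently, almost no oracle computes a member of $\mathcal{C}$.

Prefix-free complexity is denoted by $K$. A sequence $Z$ is Martin-L\"of random if and only if $K(Z\uh n)\geq n-O(1)$, and its \emph{effective dimension} is $\dim Z=\liminf_n K(Z\uh n)/n$. A \emph{semimeasure} is a non-negative function $M$ on strings with $M(\Lambda)\leq 1$ and $M(\rho)\geq M(\rho0)+M(\rho1)$; its sum over a prefix-free set is at most~$1$. For an oracle $A$, let $M^A$ be a semimeasure that is left-c.e.\ relative to $A$ and dominates all other such semimeasures up to a constant factor. Let $\KA^A=-\log M^A$ and $\KA=\KA^\emptyset$. We have $K\geq\KA-O(1)$.

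A \emph{Demuth test} is a sequence of effectively open sets $\mathcal{W}_i$ with $\mu(\mathcal{W}_i)\leq2^{-i}$, whose indices have a computable approximation with a computably bounded number of changes. A sequence is \emph{Demuth random} if, for each such test, it lies in only finitely many $\mathcal{W}_i$. Every $2$-random is Demuth random, and every Demuth random is Martin-L\"of random. We use Demuth randomness through the following result.

\begin{theorem}[Bienvenu and Porter {\cite[Theorem 3.1]{BP19}}]\label{thm:test}
For each $i$, let $\D_i$ be a finite union of sets $\U\setminus\V$ with $\U,\V$ effectively open, where the finite list of indices is computable from $i$. If $\mu(\D_i)\leq2^{-i}$ for all $i$, then every Demuth random lies in only finitely many $\D_i$.
\end{theorem}

Finally, a \emph{gauge} is a computable function $g:\omega\to\omega$ such that $g(0)=0$, $g(n+1)-g(n)\in\{0,1\}$ for all $n$, and the \emph{deficiency}
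\[
d(n)=n-g(n)
\]
is unbounded. Note that both $g$ and $d$ are non-decreasing.

\section{Demuth randomness vs.\ randomness extraction}

This section is devoted to our main theorem.

\begin{theorem}\label{thm:main}
Let $g$ be a gauge. Every Demuth random $X$ computes a sequence $Y$ with the following properties.
\begin{itemize}
\item[(i)] For every $A$ relative to which $X$ is Martin-L\"of random, $\KA^A(Y\uh n)\geq g(n)-O(1)$. In particular, $K(Y\uh n)\geq g(n)-O(1)$.
\item[(ii)] For every sequence $Z\leq_T Y$, every order $f$ and every infinite c.e.\ set $B$, there are infinitely many $n\in B$ such that $K(Z\uh n)\leq g(n)+f(n)$.
\end{itemize}
\end{theorem}

Fix a gauge $g$ with deficiency $d$. To obtain (i), we will design a probabilistic algorithm whose output extends any given string $\rho$ with probability at most $2^{-g(|\rho|)}$. To obtain (ii), the algorithm will try, for each functional $\Psi$, to confine $\Psi^Y\uh n$ to a list of about $2^{g(n)}$ strings. We first explain how one such step is carried out. We then combine the steps by a fireworks argument, and finally we determine the oracles on which the algorithm succeeds.

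\subsection{Thinning a distribution}

For a string $\sigma$, an integer $b\geq0$ and $\rho\succeq\sigma$, set
\[
w_{\sigma,b}(\rho)=2^{\,|\sigma|-|\rho|+(d(|\rho|)-b)^+}.
\]
This will serve as an upper bound on the probability of reaching $\rho$ from $\sigma$. It agrees with fair coin tossing at lengths where $d\leq b$, and it allows more and more bias afterwards. Increasing $b$ holds part of the allowed bias in reserve.

A \emph{weighting of depth $L$ above $\sigma$} assigns a non-negative rational $\pi(\tau)$ to each $\tau\succeq\sigma$ of length $L$. For $\rho\succeq\sigma$ with $|\rho|\leq L$, we let $\pi(\rho)$ be the total weight of the extensions of $\rho$ of length $L$.

\begin{definition}
Let $\Psi$ be a functional, $\sigma$ a string, $n\geq|\sigma|$ and $c\in\omega$. A \emph{witness} for $(\Psi,\sigma,n,c)$ is a weighting $\pi$ above $\sigma$, of some depth $L\geq n$, such that
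\begin{itemize}
\item[(W1)] $\pi(\sigma)\geq2^{-c}$;
\item[(W2)] $\pi(\rho)\leq w_{\sigma,d(n)}(\rho)$ for all $\rho\succeq\sigma$ with $|\rho|\leq L$;
\item[(W3)] $|\Psi^\tau|\geq n$ whenever $|\tau|=L$ and $\pi(\tau)>0$.
\end{itemize}
\end{definition}

The existence of a witness is a $\Sigma^0_1$ property, and either answer is useful. If there is no witness, then any process that respects the bound $w_{\sigma,d(n)}$ is unlikely to make $\Psi$ output $n$ bits. If there is one, we can spend the reserve $d(n)$ to eliminate most of the possible outputs.

\begin{lemma}\label{lem:thin}
Let $\pi$ be a witness of depth $L$ for $(\Psi,\sigma,n,c)$, and let $m=|\sigma|$. From these data one can compute a weighting $\nu$ of depth $L$ above $\sigma$ with $\nu(\sigma)=1$, and a set $S$ of at most $2^{g(n)+m+2}$ strings of length $n$, such that
\begin{itemize}
\item[(a)] $\nu(\rho)\leq2^{\,c+g(m)-g(|\rho|)}$ for all $\rho\succeq\sigma$ with $|\rho|\leq L$;
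\item[(b)] $\Psi^\tau\uh n\in S$ whenever $|\tau|=L$ and $\nu(\tau)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=\pi/\pi(\sigma)$, so that $u(\sigma)=1$ and $u\leq2^c\,w_{\sigma,d(n)}$. For each string $\xi$ of length $n$, let $u_\xi$ be the weighting that agrees with $u$ on the strings $\tau$ of length $L$ with $\Psi^\tau\succeq\xi$, and vanishes on the other strings of length $L$. By (W3), $u=\sum_\xi u_\xi$. Put
\[
r=g(n)+d(m),\qquad W=2^{n-r}=2^{d(n)-d(m)}.
\]
Since $g$ and $d$ are non-decreasing, we have $m\leq r\leq n$ and $W\geq1$.

Consider the polytope of vectors $(x_\xi)_{|\xi|=n}$ with $0\leq x_\xi\leq W$ that satisfy the equations
\[
\sum_\xi x_\xi=2^n,\qquad\quad\sum_\xi x_\xi u_\xi(\rho)=u(\rho)\quad\text{for each $\rho\succeq\sigma$ of length $r$}.
\]
It is bounded, it is defined over the rationals, and it contains the vector $(1,\dots,1)$. Hence we can compute a vertex $x$ of it, and this vertex is rational. Let
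\[
\nu=\sum_\xi x_\xi u_\xi,\qquad S=\{\xi : x_\xi>0\}.
\]
Then (b) holds. Moreover, $\nu$ agrees with $u$ on strings of length at most $r$, so $\nu(\sigma)=1$.

There are $2^{r-m}+1$ equations, so at most $2^{r-m}+1$ coordinates of $x$ lie strictly between $0$ and $W$. Otherwise the homogeneous system would have a non-zero solution $y$ supported on these coordinates, and $x\pm\varepsilon y$ would both lie in the polytope for small $\varepsilon>0$. By the first equation, at most $2^n/W=2^r$ coordinates equal $W$. Thus $|S|\leq2^r+2^{r-m}+1\leq2^{r+2}\leq2^{g(n)+m+2}$.

To prove (a), let $\rho\succeq\sigma$ have length $l\leq L$. If $l\leq r$, then
\[
\nu(\rho)=u(\rho)\leq2^{c+m-l}\leq2^{c+g(m)-g(l)},
\]
because $g(l)-g(m)\leq l-m$. If $r\leq l\leq n$, then
\[
\nu(\rho)\leq\nu(\rho\uh r)\leq2^{c+m-r}=2^{c+g(m)-g(n)}\leq2^{c+g(m)-g(l)}.
\]
If $l\geq n$, then
\[
\nu(\rho)\leq Wu(\rho)\leq2^{d(n)-d(m)}\cdot2^{c+m-l+d(l)-d(n)}=2^{c+g(m)-g(l)}.\qedhere
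\]
\end{proof}

\subsection{A fireworks argument with two kinds of questions}

Let $(\Psi_e,\theta_e)_{e\in\omega}$ effectively list all pairs consisting of a functional and a partial computable function such that $\theta_e(t)\geq t$ whenever it is defined. We arrange that each pair occurs infinitely often. The function $\theta_e$ proposes the length at which we try to compress the output of $\Psi_e$. Fix a computable injective coding of triples $(\sigma,e,k)$ by integers $t(\sigma,e,k)\geq|\sigma|+e$, and a computable bijection $\tuple{\cdot,\cdot}:\omega^2\to\omega$.

For each $k$ we describe an algorithm $\Phi_k$ with oracle $X$. With $k$ fixed, write
\[
c_e=\tuple{e,k}+2.
\]
For each $e$, a strategy $\R_e$ deals with the pair $(\Psi_e,\theta_e)$. It needs answers to $\Sigma^0_1$ questions of two kinds: whether $\theta_e$ converges on a given input, and whether a given witness exists.

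These questions are handled by \emph{counters} $(e,j)$, for $j\in\omega$. The counter $(e,j)$ has a \emph{cap}, chosen uniformly at random in $\{1,\dots,2^{c_e+j}\}$. Suppose that the $a$-th question is put to it. If $a$ is less than the cap, the counter makes a \emph{passive guess}: the algorithm assumes that the answer is no and carries on. If $a$ equals the cap, it makes an \emph{active guess}: the algorithm does nothing until a positive answer is confirmed. If the answer to an active guess is no, we say that the algorithm \emph{hangs} at this counter. The cap is not used in any other way.

The algorithm works in rounds. Each round $s$ is devoted to one strategy, according to a computable schedule that visits every strategy infinitely often. At the beginning of round $s$ we have a string $\sigma_s$ and a reserve $b_s$, with $\sigma_0=\Lambda$ and $b_0=0$. A round $s$ devoted to $\R_e$ proceeds as follows.

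\begin{enumerate}
\item \emph{Padding.} Let $m>|\sigma_s|$ be least such that $d(m)\geq b_s+c_e$. Extend $\sigma_s$ by fair random bits to a string $\sigma$ of length $m$. Unless stated otherwise below, the round ends with $\sigma_{s+1}=\sigma$ and $b_{s+1}=b_s$.

\item \emph{Checking the last guess.} End the round if $\R_e$ has been declared satisfied. Also end it if the last question of $\R_e$ received a passive guess and $s$ steps of search do not confirm a positive answer to that question.

\item \emph{Length question.} Let $t=t(\sigma,e,k)$, and let $j-1$ be the number of witness questions that $\R_e$ has asked so far. Ask the counter $(e,j)$ whether $\theta_e(t)$ converges. If the guess is passive, end the round. If it is active, wait for convergence and let $n=\theta_e(t)$. Note that $n\geq m$.

\item \emph{Witness question.} Ask the counter $(e,0)$ whether $(\Psi_e,\sigma,n,c_e)$ has a witness. If the guess is passive, end the round with $b_{s+1}=d(n)$. If it is active, wait for the first witness in a fixed effective search. Let $L$ be its depth, and let $\nu$ and $S$ be given by Lemma~\ref{lem:thin}. Draw a string $\tau$ of length $L$ with probability $\nu(\tau)$. Declare $\R_e$ satisfied, and end the round with $\sigma_{s+1}=\tau$ and $b_{s+1}=d(L)$.
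\end{enumerate}

The output $\Phi_k^X$ is the union of the strings $\sigma_s$ that get defined. No counter is consulted again after its active guess. Hence $\R_e$ asks at most $2^{c_e}$ witness questions, uses only counters $(e,j)$ with $j\leq2^{c_e}$, and asks at most
\[
N_e=\sum_{j=0}^{2^{c_e}}2^{c_e+j}
\]
questions in all.

To supply the random choices, we split $X$ computably into infinitely many infinite columns. Each counter reads its cap from its own column. Each round has one column for padding and one for drawing. One spare column is never read by the algorithm. To draw from $\nu$, we cut $[0,1]$ into intervals of lengths $\nu(\tau)$, read the drawing column as a real number, and select the interval whose interior contains it. This terminates if the real is irrational. From now on we disregard the oracles with a rational column; they form a null set that contains no Martin-L\"of random.

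We begin the analysis with the usual fireworks estimate.

\begin{claim}\label{cl:hang}
The algorithm hangs at the counter $(e,j)$ with probability at most $2^{-c_e-j}$.
\end{claim}

\begin{proof}
Fix all columns except the one belonging to this counter. Suppose that the algorithm hangs at the counter when the cap is $a$, so that the answer to its $a$-th question is no. With a cap $a'>a$, the run is the same until that question is asked. The question then receives a passive guess, which is never refuted. By Step~2, $\R_e$ asks no further question, so the counter never makes an active guess. Thus at most one of the $2^{c_e+j}$ values of the cap makes the algorithm hang at this counter. The claim follows from Fubini's theorem.
\end{proof}

Next we control the distribution of the output. For the analysis only, we complete the output to an infinite sequence $Y^*$. If the algorithm never hangs, then $Y^*=\Phi_k^X$. If it hangs in some round, then $Y^*$ consists of the padded string $\sigma$ of that round followed by the spare column. In both cases $\Phi_k^X\preceq Y^*$.

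\begin{claim}\label{cl:law}
Fix all the caps and the columns of the rounds before $s$, in such a way that round $s$ is reached. Then, over the remaining columns,
\[
\Pr(\rho\prec Y^*)\leq w_{\sigma_s,b_s}(\rho)\qquad\text{for every }\rho\succeq\sigma_s.
\]
\end{claim}

\begin{proof}
We argue by induction on $|\rho|-|\sigma_s|$, simultaneously for all $s$ and all choices of the fixed data. Let $l=|\rho|$, and let $e$ and $m$ be as in round $s$. If $l\leq m$, the probability equals $2^{|\sigma_s|-l}$, which is at most $w_{\sigma_s,b_s}(\rho)$.

Suppose that $l>m$, so that $d(l)\geq d(m)\geq b_s+c_e$. The padding gives $\sigma=\rho\uh m$ with probability $2^{|\sigma_s|-m}$. Fix a padding column for which this happens. It suffices to show that now
\begin{equation}\label{eq:goal}
\Pr(\rho\prec Y^*)\leq2^{\,m-l+d(l)-b_s}.
\end{equation}
The rest of the round is determined, except for the outcome of a possible draw. There are three cases.

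\medskip
\noindent Case 1: the algorithm hangs in this round. Then the probability is $2^{m-l}$, and \eqref{eq:goal} holds.

\medskip
\noindent Case 2: the round ends without a draw. Then $\sigma_{s+1}=\sigma$, and $b_{s+1}$ is either $b_s$ or $d(n)\geq d(m)\geq b_s$. By induction, the probability is at most $2^{m-l+(d(l)-b_{s+1})^+}$, which gives \eqref{eq:goal}.

\medskip
\noindent Case 3: a string of length $L$ is drawn from $\nu$. For $m\leq l'\leq\min(l,L)$, Lemma~\ref{lem:thin}(a) gives
\[
\nu(\rho\uh l')\leq2^{\,c_e+g(m)-g(l')}=2^{\,m-l'+d(l')+c_e-d(m)}\leq2^{\,m-l'+d(l')-b_s}.
\]
If $l\leq L$, taking $l'=l$ proves \eqref{eq:goal}. If $l>L$, the draw must give $\rho\uh L$, and then $b_{s+1}=d(L)$. By induction, the probability is at most
\[
2^{\,m-L+d(L)-b_s}\cdot2^{\,L-l+d(l)-d(L)}=2^{\,m-l+d(l)-b_s}.\qedhere
\]
\end{proof}

In the construction of a $1$-generic, a correct passive guess satisfies its requirement outright. Here a correct passive guess on a witness question only makes divergence likely, so there is a second way to fail. We say that $\R_e$ \emph{leaks} if it makes a passive guess on some $(\Psi_e,\sigma,n,c_e)$ that has no witness, and yet $|\Psi_e^{\sigma_u}|\geq n$ for some $u$ such that $\sigma_u$ gets defined.

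\begin{claim}\label{cl:leak}
The strategy $\R_e$ leaks with probability at most $2^{-c_e}$.
\end{claim}

\begin{proof}
Let $E_s$ be the event that in round $s$, $\R_e$ makes a passive guess on a witness question whose answer is no. After such a guess $\R_e$ asks no further question, so the events $E_s$ are pairwise disjoint. Each $E_s$ depends only on the caps and the columns of the rounds up to $s$. Fix these so that $E_s$ occurs, with the question concerning $(\Psi_e,\sigma,n,c_e)$. It suffices to show that, over the remaining columns, $\Pr(|\Psi_e^{Y^*}|\geq n)\leq2^{-c_e}$.

Suppose not. Then for some $L\geq n$, the strings $\tau\succeq\sigma$ of length $L$ with $|\Psi_e^\tau|\geq n$ satisfy
\[
\sum_\tau\Pr(\tau\prec Y^*)>2^{-c_e}.
\]
Give each of these strings a non-negative rational weight $\pi(\tau)\leq\Pr(\tau\prec Y^*)$, with total weight at least $2^{-c_e}$, and give weight $0$ to the other strings of length $L$. Then (W1) and (W3) hold. Since $\sigma_{s+1}=\sigma$ and $b_{s+1}=d(n)$, Claim~\ref{cl:law} applied to round $s+1$ gives (W2). So $\pi$ is a witness, a contradiction.
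\end{proof}

\subsection{On which oracles does the algorithm succeed?}

Let $\D_{\tuple{e,k}}$ be the set of oracles on which $\Phi_k$ hangs at one of the counters $(e,j)$ or its strategy $\R_e$ leaks. By Claims~\ref{cl:hang} and~\ref{cl:leak},
\[
\mu(\D_{\tuple{e,k}})\leq\sum_{j\geq0}2^{-c_e-j}+2^{-c_e}=3\cdot2^{-c_e}\leq2^{-\tuple{e,k}}.
\]
These sets have the form required by Theorem~\ref{thm:test}. Indeed, number the questions of $\R_e$, of both kinds, in the order in which they are asked. For $1\leq a\leq N_e$, let $\U_a$ be the set of oracles on which $\R_e$ asks an $a$-th question and one of the following holds:
\begin{itemize}
\item the question receives an active guess;
\item it is a witness question, with length parameter $n$, and some $\sigma_u$ gets defined with $|\Psi_e^{\sigma_u}|\geq n$.
\end{itemize}
Let $\V_a$ be the set of oracles on which $\R_e$ asks an $a$-th question and its answer is yes. Both sets are effectively open, uniformly in $e,k,a$, and
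\[
\D_{\tuple{e,k}}=\bigcup_{a=1}^{N_e}(\U_a\setminus\V_a).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be Demuth random. By Theorem~\ref{thm:test}, there is a $k$ such that $X\notin\D_{\tuple{e,k}}$ for all $e$. On this oracle $\Phi_k$ never hangs, so $Y=\Phi_k^X$ is infinite, and no strategy leaks.

\medskip
(i) We have $w_{\Lambda,0}(\rho)=2^{-g(|\rho|)}$. Applying Claim~\ref{cl:law} with $s=0$ and averaging over the caps, we get
\[
\mu\{X' : \rho\preceq\Phi_k^{X'}\}\leq2^{-g(|\rho|)}\qquad\text{for all }\rho.
\]
Given $A$, let $\mathcal{T}_i$ be the set of $X'$ such that $\Phi_k^{X'}$ has a prefix $\rho$ with $M^A(\rho)>2^{i-g(|\rho|)}$. These sets are uniformly effectively open relative to $A$. Summing over the strings $\rho$ that are minimal with this property gives
\[
\mu(\mathcal{T}_i)\leq\sum_\rho2^{-g(|\rho|)}\leq2^{-i}\sum_\rho M^A(\rho)\leq2^{-i}.
\]
If $X$ is Martin-L\"of random relative to $A$, then $X\notin\mathcal{T}_i$ for some $i$. Hence $\KA^A(Y\uh n)\geq g(n)-i$ for all $n$.

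\medskip
(ii) We first bound the complexity of the strings in the lists $S$. Consider the prefix-free machine that reads $1^t0$, finds $(\sigma,e,k')$ with $t=t(\sigma,e,k')$, and computes $n=\theta_e(t)$. It then searches for the first witness for $(\Psi_e,\sigma,n,\tuple{e,k'}+2)$ and computes the corresponding set $S$. Finally it reads $g(n)+|\sigma|+2$ more bits and uses them as the index of an element of $S$. Since $|\sigma|\leq t$, every set $S$ arising in Step~4 satisfies
\begin{equation}\label{eq:short}
K(\xi)\leq g(n)+2t+C\qquad\text{for all }\xi\in S,
\end{equation}
where $t$ and $n$ are the values from Step~3 of the same round and $C$ is a constant.

Now let $Z=\Psi^Y$ be infinite, let $f$ be an order, and let $B$ be an infinite c.e.\ set. Let $\theta(t)$ be the first $n$ enumerated into $B$ such that $n\geq t$ and $f(n)\geq3t$. This function is total. Take any $e\geq C$ with $(\Psi_e,\theta_e)=(\Psi,\theta)$.

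The strategy $\R_e$ asks at least one question and only finitely many, so consider the last one. Suppose it received a passive guess. Since $\R_e$ is visited infinitely often and asks nothing more, the answer is no. The question cannot be a length question, because $\theta$ is total. It cannot be a witness question either, because $\Psi^Y$ is infinite and $\R_e$ does not leak. So the last question received an active guess. The algorithm does not hang, and an active guess on a length question is followed by a witness question. Hence the last question is a witness question, and it is followed by a draw.

For the corresponding $t$ and $n=\theta(t)$, Lemma~\ref{lem:thin}(b) gives $Z\uh n\in S$. As $t\geq e\geq C$, \eqref{eq:short} gives
\[
K(Z\uh n)\leq g(n)+3t\leq g(n)+f(n).
\]
Here $n\in B$ and $n\geq e$. There are infinitely many such $e$, so there are infinitely many such~$n$.
\end{proof}

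\section{Negligibility vs.\ partial randomness}

\subsection{Sequences of prescribed dimension}

Call $Y$ \emph{unimprovable} if $\dim Z\leq\dim Y$ for every $Z\leq_T Y$. Miller's theorem provides an unimprovable sequence of dimension $1/2$. Our next result shows that requiring the output to be unimprovable places no restriction on the dimensions that a probabilistic algorithm can achieve.

\begin{theorem}\label{thm:dim}
For $\alpha\in[0,1]$, the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha$ is the lower limit of a computable sequence of rationals.
\item[(b)] Every Demuth random computes an unimprovable sequence of dimension $\alpha$.
\item[(c)] The class of unimprovable sequences of dimension $\alpha$ is not negligible.
\item[(d)] The class of sequences of dimension $\alpha$ is not negligible.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $\alpha=\liminf_i a_i$, with $(a_i)_{i\geq1}$ a computable sequence of rationals. By truncating, we may assume that $0\leq a_i\leq1-1/i$. For $l\geq1$, let $i(l)$ be the $i\geq 1$ with $i!\leq l<(i+1)!$, and put
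\[
g(n)=\Bigl\lfloor\,\sum_{l=1}^na_{i(l)}\Bigr\rfloor.
\]
The increments of $g$ are $0$ or $1$, and $n-g(n)\geq\sum_{l=1}^n1/i(l)$ is unbounded. So $g$ is a gauge. Since $\liminf_l a_{i(l)}=\alpha$, we have $\liminf_n g(n)/n\geq\alpha$. For $n=(i+1)!-1$ we have $g(n)\leq i!+a_in$, and $i!/n$ tends to $0$. Thus $\liminf_n g(n)/n=\alpha$.

Let $Y$ be given by Theorem~\ref{thm:main}. By (i), $\dim Y\geq\alpha$. For any rational $q>\alpha$, the set $B=\{n : g(n)<qn\}$ is infinite and computable. Applying (ii) with this set and $f(n)=\lfloor\sqrt n\rfloor$ gives $\dim Z\leq q$ for every $Z\leq_T Y$. Hence $Y$ is unimprovable and has dimension $\alpha$.

\medskip
(b)$\Rightarrow$(c) holds because almost every sequence is Demuth random, and (c)$\Rightarrow$(d) is immediate.

\medskip
(d)$\Rightarrow$(a). Let $\Phi$ be such that $\Phi^X$ is infinite and has dimension $\alpha$ with positive probability. By the Lebesgue density theorem, after prefixing a fixed string to the oracle we may assume that this probability exceeds $2/3$. For a rational $q$ and $c\in\omega$, consider the $\Pi^0_1$ class
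\[
\PP_{q,c}=\{X : K(\rho)\geq q|\rho|-c\text{ for all finite }\rho\preceq\Phi^X\}.
\]
It grows when $c$ increases or $q$ decreases. If $q>\alpha$, then $\mu(\PP_{q,c})<1/2$ for all $c$. If $q<\alpha$, then $\mu(\PP_{q,c})\geq1/2$ for some $c$.

Let $(q_i)$ list the rationals in $[0,2]$. The set of pairs $(i,c)$ with $i\leq c$ and $\mu(\PP_{q_i,c})<1/2$ is c.e.\ and infinite. Enumerate it without repetition, and output $q_i$ whenever a pair $(i,c)$ appears. Each $q_i>\alpha$ is output infinitely often. On the other hand, given a rational $q<\alpha$, choose $c_0$ with $\mu(\PP_{q,c_0})\geq1/2$. Every enumerated pair with $q_i\leq q$ has $i\leq c<c_0$, so only finitely many outputs are at most $q$. The lower limit of the output sequence is therefore $\alpha$.
\end{proof}

In particular, for rational $\alpha$, the classes $\{Y : \sup_{Z\leq_T Y}\dim Z=\alpha\}$ are pairwise disjoint, Turing invariant and non-negligible. Effective dimension thus gives an infinite family of disjoint non-zero elements of the Levin--V'yugin algebra, the algebra of invariant Borel classes modulo negligible ones.

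\subsection{Nearly random sequences and DNC functions}

Theorem~\ref{thm:dim} says nothing about extraction when $\alpha=1$. Using gauges close to the identity, we obtain sources that come arbitrarily close to being random and still compute no random sequence.

\begin{theorem}\label{thm:near}
Let $v$ be an order. Every Demuth random $X$ computes a sequence $Y$ that computes no Martin-L\"of random and satisfies
\[
\KA^A(Y\uh n)\geq n-v(n)-O(1)
\]
for every $A$ relative to which $X$ is Martin-L\"of random. In particular, every Demuth random computes a sequence of dimension $1$ that computes no Martin-L\"of random.
\end{theorem}

\begin{proof}
Let $d(0)=0$ and $d(n+1)=\min(d(n)+1,v(n+1))$. Then $d$ is an order with increments at most $1$, and $d\leq v$. So $g(n)=n-d(n)$ is a gauge. Let $Y$ be given by Theorem~\ref{thm:main}. The lower bound follows from (i). If $Z\leq_T Y$, then (ii) with $f=\lfloor d/2\rfloor$ and $B=\omega$ gives $K(Z\uh n)\leq n-d(n)/2$ for infinitely many $n$, so $Z$ is not Martin-L\"of random. For the last statement, take $v(n)=\lfloor\sqrt n\rfloor$ and $A=\emptyset$.
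\end{proof}

Recall that $F:\omega\to\omega$ is \emph{DNC relative to $A$} if $F(n)\neq\varphi^A_n(n)$ whenever the latter is defined. It is \emph{$h$-bounded} if $F(n)<h(n)$ for all $n$. Ambos-Spies, Kjos-Hanssen, Lempp and Slaman~\cite{AKLS04} showed that some DNC function computes no Martin-L\"of random, and Greenberg and Miller~\cite{GM11} obtained $h$-bounded ones for every order $h\geq2$. For probabilistic algorithms some growth condition is needed: if $h$ is an order and $\sum_n1/h(n)$ diverges, then, for a suitably universal choice of the diagonal function, the $h$-bounded DNC functions form a negligible class (see~\cite{BP16}). We now show that effective convergence of this series is enough.

\begin{theorem}\label{thm:dnc}
Let $h\geq2$ be a computable function such that $\sum_n1/h(n)$ is finite and computable. Every Demuth random $X$ computes an $h$-bounded DNC function that computes no Martin-L\"of random. If $X$ is also Martin-L\"of random relative to $A$, the function can be taken to be DNC relative to $A$.
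\end{theorem}

\begin{proof}
It suffices to prove the second statement. Compute $n_1<n_2<\cdots$ such that $\sum_{n\geq n_i}1/h(n)\leq8^{-i}$, and let $u(n)$ be the number of $i$ with $n_i\leq n$. Then $u$ is an order and $\sum_n4^{u(n)}/h(n)<\infty$.

Let $l(n)=\lfloor\log h(n)\rfloor\geq1$ and $p(n)=l(0)+\dots+l(n-1)$. Define an order $v$ by $v(0)=0$ and $v(i)=u(n)$ for $p(n)<i\leq p(n+1)$. Let $Y$ be given by Theorem~\ref{thm:near}. Cut $Y$ into consecutive blocks of lengths $l(0),l(1),\dots$, and let $F(n)<2^{l(n)}\leq h(n)$ be the number written in binary in block $n$. Then $F\equiv_T Y$.

If $\varphi^A_n(n)$ converges to a value below $2^{l(n)}$, let $\lambda_n$ be the uniform probability measure on the sequences whose block $n$ codes this value. Otherwise let $\lambda_n=0$. Up to a constant factor, $\sum_n4^{u(n)}h(n)^{-1}\lambda_n$ is a semimeasure that is left-c.e.\ relative to $A$. If $F(n)=\varphi^A_n(n)$, then $\lambda_n$ gives measure $2^{-p(n)}$ to $Y\uh p(n+1)$, and so
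\[
\KA^A(Y\uh p(n+1))\leq p(n)+\log h(n)-2u(n)+O(1)\leq p(n+1)-2u(n)+O(1).
\]
By the choice of $Y$, the left-hand side is at least $p(n+1)-u(n)-O(1)$. Hence $F(n)=\varphi^A_n(n)$ for only finitely many $n$. Since $h\geq2$, changing these finitely many values gives an $h$-bounded function that is DNC relative to $A$ and has the same degree as $Y$.
\end{proof}

\subsection{Would a weaker notion of randomness do?}

Demuth randomness cannot be replaced in these theorems by weak $2$-randomness, and hence not by any notion that weak $2$-randomness implies. There is a weakly $2$-random $X$ of hyperimmune-free degree (see~\cite{Nie09}), and every $Y\leq_T X$ is then truth-table reducible to $X$. Demuth's theorem~\cite{Dem88} (see also~\cite{DH10}) states that a non-computable sequence which is truth-table reducible to a Martin-L\"of random is Turing equivalent to a Martin-L\"of random. So every non-computable sequence below this $X$ computes a Martin-L\"of random.

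\section{Conclusion}

The table below lists the sources considered in this paper. Each row describes a class whose members are also required to compute no Martin-L\"of random. The last two columns record whether every oracle of the given kind computes a member of the class.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Demuth random & weakly $2$-random\\
\hline
unimprovable, of rational dimension in $(0,1)$ & yes (Theorem~\ref{thm:dim}) & no\\
\hline
of dimension $1$ & yes (Theorem~\ref{thm:near}) & no\\
\hline
$K(Y\uh n)\geq n-v(n)-O(1)$, with $v=o(n)$ an order & yes (Theorem~\ref{thm:near}) & no\\
\hline
$h$-bounded DNC, with $\sum_n1/h(n)$ computable & yes (Theorem~\ref{thm:dnc}) & no\\
\hline
\end{tabular}
\end{center}

One case of the problem on DNC functions is not settled here. If $h$ is computable and $\sum_n1/h(n)$ is finite but not computable, then no order $u$ as in the proof of Theorem~\ref{thm:dnc} exists. We do not know whether, for every such $h$, a probabilistic algorithm can produce an $h$-bounded DNC function that computes no Martin-L\"of random.

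\begin{thebibliography}{AKLS04}

\bibitem[AKLS04]{AKLS04} K.~Ambos-Spies, B.~Kjos-Hanssen, S.~Lempp and T.~A. Slaman. Comparing DNR and WWKL. \emph{Journal of Symbolic Logic} 69, 2004.

\bibitem[BF81]{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics} 3, 1981.

\bibitem[BPa17]{BPa17} L.~Bienvenu and L.~Patey. Diagonally non-computable functions and fireworks. \emph{Information and Computation} 253, 2017. arXiv:1411.6846.

\bibitem[BP16]{BP16} L.~Bienvenu and C.~P. Porter. Deep $\Pi^0_1$ classes. \emph{Bulletin of Symbolic Logic} 22, 2016.

\bibitem[BP18]{BP19} L.~Bienvenu and C.~P. Porter. On the interplay between effective notions of randomness and genericity. arXiv:1804.09774, 2018.

\bibitem[Cod26]{Cod26} \emph{Coding power of diagonally non computable functions}. Preprint, arXiv:2612.10667, 2026.

\bibitem[Dem88]{Dem88} O.~Demuth. Remarks on the structure of tt-degrees based on constructive measure theory. \emph{Commentationes Mathematicae Universitatis Carolinae} 29, 1988.

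\bibitem[DH10]{DH10} R.~G. Downey and D.~R. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem[GM11]{GM11} N.~Greenberg and J.~S. Miller. Diagonally non-recursive functions and effective Hausdorff dimension. \emph{Bulletin of the London Mathematical Society} 43, 2011.

\bibitem[HP22]{HP22} R.~H\"olzl and C.~P. Porter. Degrees of randomized computability. \emph{Bulletin of Symbolic Logic} 28, 2022.

\bibitem[Hud14]{Hud14} W.~M.~P. Hudelson. Mass problems and initial segment complexity. \emph{Journal of Symbolic Logic} 79, 2014.

\bibitem[Kau91]{Kau91} S.~M. Kautz. \emph{Degrees of Random Sets}. PhD thesis, Cornell University, 1991.

\bibitem[Lev84]{Lev84} L.~A. Levin. Randomness conservation inequalities; information and independence in mathematical theories. \emph{Information and Control} 61, 1984.

\bibitem[Mil11]{Mil11} J.~S. Miller. Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension. \emph{Advances in Mathematics} 226, 2011.

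\bibitem[Nie09]{Nie09} A.~Nies. \emph{Computability and Randomness}. Oxford University Press, 2009.

\bibitem[Par77]{Par77} J.~B. Paris. Measure and minimal degrees. \emph{Annals of Mathematical Logic} 11, 1977.

\bibitem[Rei08]{Rei08} J.~Reimann. Effectively closed sets of measures and randomness. \emph{Annals of Pure and Applied Logic} 156, 2008.

\bibitem[RS14]{RS14} A.~Rumyantsev and A.~Shen. Probabilistic constructions of computable objects and a computable version of Lov\'asz local lemma. \emph{Fundamenta Informaticae} 132, 2014.

\bibitem[V'y82]{Vyu82} V.~V. V'yugin. The algebra of invariant properties of binary sequences. \emph{Problems of Information Transmission} 18, 1982.

\end{thebibliography}

\end{document}
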